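\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title{Symplectic Galois representations containing a transvection.\\
A short proof of the huge image theorem.}
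\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of Arias-de-Reyna, Dieulefait and Wiese,
which provides local conditions forcing a symplectic mod~$\ell$ Galois representation
with a transvection in its image to have huge image.

The underlying classification of the subgroups of $\GSp_n$ containing a transvection is
proved from first principles: after one count of fixed points on a projective line,
we show that suitably scaled directions of the transvections form a vector space over a subfield.
The arithmetic then reduces to the action of inertia groups on a set of at most $n/2$ subspaces.
As a by-product, the tame inertia weights need not be distinct, and the condition
$\ell>kn!+1$, where $k$ bounds the weights, is relaxed to $\ell>kn/2+1$ and $\ell\ge5$.
\end{abstract}

\section{Introduction}

This article deals with the question of when a representation
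$\rho:G_\QQ\to\GSp_n(\Fbar_\ell)$ has {\em huge image}, that is, when some
$\GSp_n(\Fbar_\ell)$-conjugate of $\Sp_n(\FF_\ell)$ lies in $\rho(G_\QQ)$.
In their work on the inverse Galois problem, Arias-de-Reyna, Dieulefait and Wiese~\cite{ADW}
obtain a criterion in two stages. They first show that a representation with a nontrivial
transvection in its image is reducible, is induced or has huge image, and they then
exclude the first two possibilities by local conditions.
We reprove both stages (see Theorems~\ref{thm:gp} and~\ref{thm:principal} below).

Most of the difficulty lies in the first stage. In~\cite{ADW} it is deduced from Kantor's
classification of groups generated by long root elements~\cite{Kantor}; one may also quote
the classifications of Wagner~\cite{Wagner} or of Zalesskii and Serezhkin~\cite{ZS}.
The direct proof in~\cite{ADWnote} starts from Dickson's list of the finite subgroups of
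$\PGL_2(\Fbar_\ell)$, and then merges and extends rational symplectic subspaces with the help of
a three-dimensional result of Wagner.
The proof given here quotes no classification, not even in dimension two,
and involves no induction on the dimension. It exhibits the rational structure all at once,
as a set of direction vectors which turns out to be closed under addition.
The only theorem on linear groups that we use is that a symplectic group is generated by its
transvections.

In the second stage, \cite{ADW} uses Mackey theory to compare two ways of inducing the same
representation, in order to see that an auxiliary prime~$q$ is inert in a certain number field.
This comparison can be omitted. The field is unramified at~$q$ because an element of large prime
order cannot permute a small set nontrivially, and nothing more is needed.
At~$\ell$ it suffices to compare two eigenvalues of a single element.

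The earlier sources of the individual ideas are indicated where these are used.

\subsection*{Statement of the results}

Let $V$ be a vector space of dimension~$n$ over a field~$K$, with a nondegenerate alternating
form $u\bullet v$. We write $\Sp(V)$ for its group of isometries and $\GSp(V)$ for its group of
similitudes. The choice of a symplectic basis makes $\Sp_n(L)$ a subgroup of $\Sp(V)$ for every
subfield $L\subseteq K$. By a {\em nontrivial transvection} we mean an element $\tau$ of
determinant~$1$ with $\tau-\id_V$ of rank~$1$. Those in $\GSp(V)$ are the maps
$$T_v[\lambda]:x\mapsto x+\lambda(x\bullet v)v$$
with $0\ne v\in V$ and $\lambda\in K^\times$.

The group theoretic result is Theorem~1.1 of~\cite{ADW}.

\begin{thm}\label{thm:gp}
Suppose that $K$ is finite of characteristic $\ell\ge5$ and that the subgroup $G\subseteq\GSp(V)$
contains a nontrivial transvection. Then we are in one of the following cases:
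\begin{enumerate}[1.]
\item $G$ stabilises a subspace of $V$ other than $0$ and~$V$.
\item $V$ is an orthogonal direct sum of $h\ge2$ nonzero nondegenerate subspaces $S_1,\dots,S_h$,
which $G$ permutes transitively.
\item The transvections in $G$ generate a $\GSp(V)$-conjugate of $\Sp_n(L)$, for some subfield
$L\subseteq K$.
\end{enumerate}
\end{thm}

For the application to Galois representations, which are always taken to be continuous,
we fix the following data. We denote by $I_q\subseteq G_{\QQ_q}\subseteq G_\QQ$ an inertia and a
decomposition group at a prime~$q$, and by $\QQ_{q^n}$ the unramified extension of $\QQ_q$ of degree~$n$.

\begin{setup}\label{setup}
Fix an even integer $n\ge2$ and coprime positive integers $N_1,N_2$, and put $N=N_1N_2$.
Write $L_0$ for the field generated by the number fields of degree at most $n/2$ in which only
prime divisors of $N_2$ ramify. Fix primes $q$ and $p$ such that $q$ splits completely in~$L_0$
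and has multiplicative order~$n$ modulo~$p$. In particular $p\equiv1\pmod n$, so that $p>n$.
\end{setup}

\begin{thm}\label{thm:principal}
In Set-up~\ref{setup}, let $k\ge1$ be an integer and let $\ell\ne p,q$ be a prime with $\ell\ge5$
and $\ell>kn/2+1$. Suppose that
$$\rho:G_\QQ\to\GSp_n(\Fbar_\ell)$$
is unramified outside $Nq\ell$ and has the following properties:
\begin{enumerate}[(1)]
\item $\rho|_{G_{\QQ_q}}\cong\Ind_{G_{\QQ_{q^n}}}^{G_{\QQ_q}}(\overline\chi_q)\otimes\overline\alpha$
for characters $\overline\chi_q$ and $\overline\alpha$ such that $\overline\chi_q|_{I_q}$ has
order~$p$ and $\overline\alpha$ is unramified.
\item Some element of $G_\QQ$ acts as a nontrivial transvection.
\item The order of $\rho(I_{\ell_1})$ is coprime to $n!$ for every prime $\ell_1\mid N_1$.
\item After a twist by a power of the cyclotomic character, $\rho$ has tame inertia weights at
most~$k$ (see Definition~\ref{defi:weights}).
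\end{enumerate}
Then $\rho$ has huge image.
\end{thm}

This contains the main theorem of~\cite{ADW}, which is Theorem~1.5 there. Indeed, that theorem
asks for $n$ distinct weights in $\{0,\dots,k\}$, so that $k\ge1$, and for $\ell>kn!+1$, which then
implies both of our bounds on~$\ell$. Its character $\overline\chi_q$ is the reduction of a
character of order $p\ne\ell$ on the units of $\QQ_{q^n}$, and so has order~$p$ on~$I_q$.
Finally, although Set-up~1.4 of~\cite{ADW} describes $p$ through the conditions $p\mid q^n-1$ and
$p\nmid q^{n/2}-1$, the order of $q$ modulo~$p$ is taken to be exactly~$n$ there too:
this is the standing assumption of \cite[\S3.1]{ADW}, to which the theorem refers for the choice
of the character, and it is used in the proof.

Theorem~\ref{thm:gp} is proved in Section~\ref{sec:groups} and Theorem~\ref{thm:principal} in
Section~\ref{sec:galois}.

\section{Symplectic groups containing a transvection}\label{sec:groups}

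In this section $K$, $V$ and $G$ are as in Theorem~\ref{thm:gp}. As in~\cite{ADWnote}, we attach to
a nonzero vector $v$ the additive group
$$P_v=\{\lambda\in K: T_v[\lambda]\in G\},$$
and we call $v$ a {\em direction} if $P_v\ne0$. For $c\in K^\times$ and for $g\in\GSp(V)$ with
multiplier~$\alpha$ one has
$$P_{v/c}=c^2P_v\qquad\text{and}\qquad gT_v[\lambda]g^{-1}=T_{gv}[\lambda/\alpha].$$
Thus the set of directions is stable under $K^\times$ and under~$G$.

\subsection{Two nonorthogonal directions}

The field $L$ is supplied by the following lemma, which is a form of a theorem of
Dickson~\cite{Dickson}. We prove it by the classical method of counting fixed points on the
projective line. The count leading to~\eqref{eq:count} is also the one in Flavell's proof of
Dickson's classification (\cite{Flavell}, proof of Theorem~D); a different approach is taken
in~\cite{Flavell2}.

\begin{lem}\label{lem:plane}
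Let $u,v$ be directions with $u\bullet v=1$ and $1\in P_u$. Then $P_u$ is a subfield of~$K$, and
$P_v=P_u$.
\end{lem}

\begin{proof}
Let $\Delta\subseteq G$ be generated by the $T_u[\lambda]$ with $\lambda\in P_u$ and the $T_v[\mu]$
with $\mu\in P_v$. It acts with determinant~$1$ on the plane $Ku+Kv$, and trivially on its orthogonal
complement. Let $\Gamma$ be the group which $\Delta$ induces on $\PP^1(\Kbar)$, where the point $z$
stands for the line through $zu+v$. The generators act by
$$T_u[\lambda]:z\mapsto z-\lambda,\qquad T_v[\mu]:z\mapsto\frac{z}{\mu z+1}.$$

A nontrivial element of $\Gamma$ has one or two fixed points. Let $U_x$ consist of the identity and
the elements of $\Gamma$ whose only fixed point is~$x$. Moving $x$ to $\infty$ turns these into
translations, so $U_x$ is an $\ell$-group acting freely away from~$x$.
If $g\in\Delta$ induces an element of $U_\infty$, then $g=\pm T_u[\lambda]$ on the plane for some
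$\lambda\in K$; hence $g^2=T_u[2\lambda]$ on~$V$, and $\lambda\in P_u$. Thus $U_\infty$ is the group
of translations by~$P_u$. In the same way $U_0\cong P_v$.

Let $C=\{x:U_x\ne1\}$. For $x\in C$, the action of $U_x$ shows that $\Gamma x$ is the only
$\Gamma$-orbit whose length is prime to~$\ell$. So $C$ is a single orbit. As it contains $0$
and~$\infty$, we may write
$$s=|P_u|=|P_v|\ge5,\qquad m=|C|=1+fs\quad\text{with an integer } f\ge1.$$
The ring $L=\{a\in K:aP_u\subseteq P_u\}$ is a subfield of the finite field~$K$, and
$L\subseteq P_u$ because $1\in P_u$. An element $z\mapsto az+b$ of the stabiliser of $\infty$
normalises $U_\infty$, whence $a\in L^\times$. Therefore $|\Gamma|$ divides $ms(|L|-1)$.

We now count the pairs $(\gamma,x)$ with $1\ne\gamma\in\Gamma$ and $\gamma x=x$. There are
$2(|\Gamma|-1)-m(s-1)$ of them, and the points of an orbit $O$ account for $|\Gamma|-|O|$.
Subtracting the contribution of $C$ leaves
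\begin{equation}\label{eq:count}
\sum_{O\ne C}\bigl(|\Gamma|-|O|\bigr)=|\Gamma|-\bigl(2+m(s-2)\bigr).
\end{equation}
Every nonzero term on the left is at least $|\Gamma|/2$, so there is at most one.
Hence $2+m(s-2)=s(m-2f)$ is either $|\Gamma|$ or the length of an orbit, and in both cases it
divides~$|\Gamma|$. So $m-2f$ divides $m(|L|-1)$. Since $\gcd(m-2f,m)=\gcd(2f,m)\le2$, we find that
$$m-2f=1+f(s-2)\quad\text{divides}\quad 2(|L|-1).$$

The left hand side is at least $s-1$, so the subgroup $L$ of $P_u$ has more than $s/2$ elements,
and $L=P_u$. Consequently $1+f(s-2)$ equals $s-1$ or $2(s-1)$. The second value would give
$(f-2)(s-2)=1$, which is impossible for $s\ge5$. Thus $f=1$, that is, $C=L\cup\{\infty\}$.
For $0\ne\mu\in P_v$ the map $T_v[\mu]$ sends $\infty$ to $1/\mu$, so $\mu\in L$.
As $|P_v|=|L|$, we obtain $P_v=L$.
\end{proof}

\subsection{The space of directions}

We make the directions into a graph by joining $u$ and $v$ when $u\bullet v\ne0$.
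Such graphs are a familiar tool, see \cite{BH}, \cite{GHS} and~\cite{Eberhard}. In particular,
\cite{GHS} also spreads a field of parameters along the edges, as we do in Step~1 below, and
shows in odd characteristic that the field of definition can be read off from pairs of transvections,
which is the point of Step~2. The conclusion of Step~3 is known from the work of
McLaughlin~\cite{McL} and of Brown and Humphries~\cite{BH} on groups generated by full
transvection subgroups. No result of these papers is used.

\begin{prop}\label{prop:connected}
Suppose that the directions span $V$ and that their graph is connected. Then case~3 of
Theorem~\ref{thm:gp} holds.
\end{prop}

\begin{proof}
{\em Step 1: scaling the directions.}
Fix a direction~$e$. After multiplying the form by a constant we may assume that $1\in P_e$.
Since the directions span~$V$, there is a direction $v$ with $e\bullet v=1$, so $L=P_e$ is a field
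by Lemma~\ref{lem:plane}. Call two directions {\em neighbours}, and write $u\sim v$, if
$u\bullet v\in L^\times$. Let $\Omega$ be the set of directions that can be reached from $e$ by a chain
of neighbours. Every $u\in\Omega$ has a neighbour, which it shares with all elements of
$L^\times u$; thus $L^\times\Omega=\Omega$. Rescaling the vertices of a path one after the other
shows that every direction has a multiple in~$\Omega$. In particular, $\Omega$ spans~$V$.

If $P_u=L$ and $v$ is a direction with $c=u\bullet v\ne0$, then Lemma~\ref{lem:plane}, applied to $u$
and $v/c$, gives $c^2P_v=L$. Following chains from $e$ we deduce the first of the two assertions
\begin{equation}\label{eq:squares}
P_v=L\quad\text{and}\quad(u\bullet v)^2\in L\qquad\text{for all }u,v\in\Omega,
\end{equation}
and then the same formula gives the second. Moreover,
\begin{equation}\label{eq:line}
u+tv\in\Omega\qquad\text{for all }u,v\in\Omega\text{ with }u\sim v\text{ and all }t\in L,
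\end{equation}
because $u+tv$ is the image of $u$ under $T_v[t/(u\bullet v)]\in G$, hence a direction, and it is a
neighbour of~$v$.

\medskip
{\em Step 2: any two elements of $\Omega$ have a common neighbour, and their product lies in~$L$.}
If $u\sim v\sim w$ in $\Omega$, then \eqref{eq:squares} and~\eqref{eq:line} give
$$2(u\bullet w)(v\bullet w)=\bigl((u+v)\bullet w\bigr)^2-(u\bullet w)^2-(v\bullet w)^2\in L,$$
so $u\bullet w\in L$. Now let $u\sim v\sim w\sim x$ in~$\Omega$, and put $y=v+tw\in\Omega$ with $t\in L$.
By what we have just seen, the products
$$u\bullet y=u\bullet v+t(u\bullet w)\qquad\text{and}\qquad y\bullet x=v\bullet x+t(w\bullet x)$$
lie in~$L$. Each vanishes for at most one~$t$, so $u\sim y\sim x$ for a suitable~$t$.
Any two elements of $\Omega$ are joined by a chain of length at least two (repetitions are allowed),
and we can shorten it in this way until its length is two. Both claims follow.

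\medskip
{\em Step 3: the set $\Lambda=\Omega\cup\{0\}$ is closed under addition.}
Let $u,v\in\Omega$ with $u+v\ne0$. By Step~2 and~\eqref{eq:line} we may assume that $u\bullet v=0$.
Let $Z\subseteq\Omega$ be the nonempty set of common neighbours of $u$ and~$v$, and let $W$ be its $K$-span.
If $w\in\Omega$ is not orthogonal to~$W$, then $z\sim w$ for some $z\in Z$. The vector $z+tw\in\Omega$
belongs to $Z$ for all but at most two $t\in L$, in particular for some $t\ne0$, and so $w\in W$.
Hence the nonempty set $\Omega\cap W$ contains all neighbours of its elements.
Therefore $\Omega\subseteq W$, and $W=V$.

We can thus choose $z\in Z$ with $(u+v)\bullet z\ne0$. Three applications of~\eqref{eq:line} show
in turn that
$$u+z,\qquad (u+z)+v,\qquad (u+z+v)-z=u+v$$
lie in~$\Omega$, the relevant products being $u\bullet z$, $z\bullet v$ and $(u+v)\bullet z$.

\medskip
{\em Step 4: conclusion.}
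We now know that $\Lambda$ is an $L$-vector space which spans $V$ and on which the form takes values
in~$L$. Choose a $K$-basis $b_1,\dots,b_n$ of $V$ inside~$\Lambda$. The coordinates of $x\in\Lambda$ are
obtained from the products $x\bullet b_i\in L$ by inverting the matrix $(b_i\bullet b_j)\in\GL_n(L)$,
so $\Lambda=\bigoplus_iLb_i$, and the form is nondegenerate on~$\Lambda$.
By Step~1, the nontrivial transvections in $G$ are exactly the $T_v[\lambda]$ with $0\ne v\in\Lambda$ and
$\lambda\in L^\times$. The symplectic group of a nondegenerate alternating form over any field is
generated by its transvections (\cite{Artin}, Theorem~3.25), so these generate $\Sp(\Lambda)$.
Finally, the $K$-linear map sending a symplectic basis of~$\Lambda$ to the chosen symplectic basis of $V$
(for the original form) is a similitude, and it conjugates $\Sp(\Lambda)$ to $\Sp_n(L)$.
\end{proof}

\subsection{Proof of the classification}

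The decomposition in case~2 is obtained in \cite{Hall} and~\cite{ADW} from the irreducible submodules
for the group generated by the transvections. Here it comes directly from the graph.

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
Assume that we are not in case~1. The span of the directions is nonzero and $G$-stable, so it is~$V$.
Let $S_1,\dots,S_h$ be the spans of the connected components of the graph. They are mutually
orthogonal and their sum is~$V$. A vector in $S_i\cap S_i^\perp$ is therefore orthogonal to~$V$, hence zero.
So each $S_i$ is nondegenerate and, since $\sum_{j\ne i}S_j\subseteq S_i^\perp$, the sum is direct.
The group $G$ acts on the graph, so it permutes the~$S_i$, and it does so transitively because $V$ is
irreducible. If $h\ge2$, we are in case~2. If $h=1$, Proposition~\ref{prop:connected} applies.
\end{proof}

\section{Galois representations with huge image}\label{sec:galois}

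The proof of Theorem~\ref{thm:principal} requires one observation at $q$ and one at~$\ell$.

\subsection{The $(n,p)$-group at $q$}

Condition~(1) of the theorem goes back to the $(n,p)$-groups of Khare, Larsen and Savin~\cite{KLS}.
We only need the following standard property.

\begin{lem}\label{lem:q}
In the situation of Theorem~\ref{thm:principal}, the group $\rho(I_q)$ has order~$p$ and
$\rho|_{G_{\QQ_q}}$ is irreducible.
\end{lem}

\begin{proof}
The unramified twist affects neither assertion. The character $\theta=\overline\chi_q|_{I_q}$ has order
$p\ne q$, so it is tame, and conjugation by Frobenius raises it to the $q$-th power. Thus the induced
representation is a direct sum of $n$ lines, cyclically permuted by Frobenius, on which $I_q$ acts through
$\theta,\theta^q,\dots,\theta^{q^{n-1}}$. This gives the first assertion. These characters are distinct,
as $q$ has order $n$ modulo~$p$. Hence a nonzero $G_{\QQ_q}$-stable subspace contains one of the lines,
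and then all of them.
\end{proof}

\subsection{Bounded tame inertia weights}

Recall from \cite[\S1]{Serre} that the wild inertia group is a normal pro-$\ell$ subgroup of $I_\ell$,
that the tame quotient is procyclic, and that the composition factors of a representation of $I_\ell$
over $\Fbar_\ell$ are characters of this quotient. We choose fundamental characters $\psi_r$ of each
niveau~$r$ compatibly: $\psi_r$ has order $\ell^r-1$, and $\psi_d=\psi_r^{(\ell^r-1)/(\ell^d-1)}$
whenever $d\mid r$.

\begin{defi}\label{defi:weights}
A representation $\rho:G_\QQ\to\GL_n(\Fbar_\ell)$ has \emph{tame inertia weights at most~$k$} if every
composition factor of $\rho|_{I_\ell}$ is of the form
$\psi_d^{a_0+a_1\ell+\dots+a_{d-1}\ell^{d-1}}$, for some $d\ge1$ and integers $0\le a_i\le k$.
\end{defi}

Raising such a character to the $\ell$-th power only rotates the~$a_i$. So the notion does not depend on the
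choice of the~$\psi_d$, and it applies to every representation which is regular with weights at most $k$ in
the sense of \cite[Definition~3.2]{ADW}.

The next lemma takes the place of Lemma~3.3 and Proposition~3.4 of~\cite{ADW}. The estimate of exponents
is of the same kind as there. For two or three summands in dimension six and large~$\ell$, a ratio
of tame characters is used in the same way in \cite[\S3.3]{Six}.

\begin{lem}\label{lem:ell}
Let $\rho:G_\QQ\to\GL_n(\Fbar_\ell)$ have tame inertia weights at most $k$, where $k\ge1$. Suppose that
$I_\ell$ permutes the summands of a decomposition $\Fbar_\ell^{\,n}=S_1\oplus\dots\oplus S_h$ into nonzero
subspaces, and that $\ell>kh+1$. Then $I_\ell$ stabilises every~$S_i$.
\end{lem}

\begin{proof}
Wild inertia stabilises every $S_i$, because $\ell\nmid h!$. It remains to treat a lift $\sigma\in I_\ell$ of a
topological generator of the tame quotient. Let $r$ be a common multiple of the niveaux that occur, and put
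$M=\ell^r-1$. Then $\zeta=\psi_r(\sigma)$ has order~$M$, and each eigenvalue of $\rho(\sigma)$ is $\zeta^c$
for an integer $c$ which satisfies, for some $d\mid r$,
$$0\le c\le\frac{M}{\ell^d-1}\cdot k(1+\ell+\dots+\ell^{d-1})=\frac{kM}{\ell-1}.$$

Suppose that $\sigma$ has a cycle $S_1\to S_2\to\dots\to S_t\to S_1$ of length $t>1$. As $t\le h<\ell$,
there is an $\omega\in\Fbar_\ell^\times$ of order~$t$. On $S_1\oplus\dots\oplus S_t$, conjugation by the map
which multiplies $S_j$ by $\omega^j$ turns $\rho(\sigma)$ into $\omega\rho(\sigma)$. Hence two eigenvalues
$\zeta^c$ and $\zeta^{c'}$ of $\rho(\sigma)$ have ratio~$\omega$, and $t(c-c')$ is a nonzero multiple of~$M$.
But $t|c-c'|\le hkM/(\ell-1)<M$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

As in~\cite{ADW}, and as is done for Jacobians in \cite{Zywina} and~\cite{AD}, we rule out an
induced representation by restricting the ramification of the field from which it would be induced.

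\begin{proof}[Proof of Theorem~\ref{thm:principal}]
The image of $\rho$ is finite, so it lies in $\GSp_n(K)$ for a finite field $K\subset\Fbar_\ell$, and
Theorem~\ref{thm:gp} applies to it by~(2). Case~1 is excluded by Lemma~\ref{lem:q}, and in case~3 the
image is huge.

Assume that we are in case~2, and extend scalars to~$\Fbar_\ell$. The $S_i$ have even dimension,
so $2\le h\le n/2$. Let $F$ be the fixed field of the stabiliser of~$S_1$. It has degree~$h$, and the
$G_\QQ$-set $X=\{S_1,\dots,S_h\}$ is isomorphic to the set of embeddings $F\hookrightarrow\Qbar$.
Thus a prime is unramified (respectively, completely split) in $F$ if and only if its inertia group
(respectively, its decomposition group) acts trivially on~$X$.

At $q$ and at the primes dividing~$N_1$, the image of inertia under $\rho$ has order coprime to $h!$, by
Lemma~\ref{lem:q} and by~(3), so it acts trivially on~$X$. So does $I_\ell$, by (4) and
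Lemma~\ref{lem:ell}, since twisting $\rho$ by a character does not change the action on~$X$.
As $\rho$ is unramified outside $Nq\ell$, only prime divisors of $N_2$ can ramify in~$F$.
Therefore $F\subseteq L_0$, and $q$ splits completely in~$F$. But then $G_{\QQ_q}$ stabilises~$S_1$,
contrary to Lemma~\ref{lem:q}.
\end{proof}

\end{document}
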